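\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\calclayout

\def\C{\mathbb C}
\def\O{\mathcal O}
\def\lie#1{\mathfrak{#1}}
\def\lieh{\lie h}
\def\lieu{\lie u}
\def\inv{^{-1}}
\def\phi{\varphi}
\def\AA{\mathsf A}
\def\BB{\mathsf B}
\def\CC{\mathsf C}
\def\DD{\mathsf D}
\def\GG{\mathsf G}
\def\quot#1#2{#1/\!\!/#2}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dv}{div}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
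\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{example}[subsection]{Example}

\title{Characteristic orbits in reducible representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $H$ be a connected complex reductive group, let $V$ be an $H$-module spanned by an orbit $Hv$, and let $G$ be the group of linear automorphisms of $V$ preserving $Hv$. We prove Schwarz's conjecture that, when $V^H=0$, all affine automorphisms preserving $Hv$ are linear. For $H$ semisimple we show that $G$ is reductive whenever a point attached to $v$ in a product of Grassmannians is polystable. For $H$ simple we decide, in every stable module, whether the orbits in general position are (semi)-characteristic. We also extend Schwarz's classification of the orbits which are not semi-characteristic from irreducible modules to multiplicity free modules whose highest weights are far apart.
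\end{abstract}

\maketitle

\section{Introduction}

A linear preserver problem asks for the linear maps which leave a given set of matrices invariant; see \cite{LP}. Ra\"is \cite{Rais} and Schwarz \cite{Sch} studied the version in which the set is one orbit of a reductive group. We work over $\C$. Let $H$ be connected reductive, let $V$ be a finite-dimensional $H$-module and let $v\in V$ be \emph{generic}, meaning that $Hv$ spans $V$. Put
$$G=\{g\in\GL(V)\mid gHv=Hv\}.$$
We identify $H$ with its image in $G$. One calls $v$ \emph{characteristic} if $G^0=H$ and, for $H$ semisimple, \emph{semi-characteristic} if $G^0$ is the product of $H$ and a central torus.

For $H$ simple of rank at least two and $V$ irreducible, Schwarz listed the orbits which are not semi-characteristic \cite[Theorem 4.11]{Sch}. There $G$ is automatically reductive. For reducible $V$ he described the possible semisimple parts of a Levi factor of $G$ \cite[Theorem 5.12]{Sch}. That leaves open whether $v$ is semi-characteristic, since $G$ can have a unipotent radical. He determined this radical for $\SL_2$ and showed that it is trivial for tori and for complexifications of compact orbits. Our aim is to control the radical for arbitrary semisimple $H$, and so to extend the classification to reducible modules. A related problem, where one asks for maps preserving all the invariants of $H$ rather than a single orbit, was studied by Solomon \cite{Sol1,Sol2} and Schwarz \cite{SchInv}. For finite groups, the symmetries of an orbit in general position were found by Friese and Ladisch \cite{FL}.

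In \S 2 we write $V=\bigoplus m_\lambda V_\lambda$ and attach to $v$ a point $y$ of $\prod\Gr(m_\lambda,V_\lambda)$. In \S 3 we show that averaging over $Hv$ is invariant under every affine map preserving $Hv$. This proves the conjecture of \cite[\S 3]{Sch} that such maps are linear if $V^H=0$ (Corollary \ref{cor:affine}). The cases established there include tori, $\SL_2$, irreducible $V$ and orbits in the null cone. In \S 4 we deduce that, for $H$ semisimple, $G$ is reductive if $y$ is polystable for the anticanonical bundle (Theorem \ref{thm:red}). In \S 5 we show that points in general position are polystable as soon as their isotropy groups are reductive.

In \S 6 the group $H$ is simple and $V^H=0$. We show that $v$ is characteristic whenever $y$ is polystable with finite isotropy group. Our main classification is Theorem \ref{thm:main}: if $V$ is stable, then $v$ in general position is semi-characteristic if and only if $(H_y/H_v)^0$ is a torus and $V$ is not in Table \ref{tab:exc}. Moreover, $v$ in general position is characteristic if
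$$\sum_\lambda\min(m_\lambda,\dim V_\lambda-m_\lambda)\ind V_\lambda>1,$$
where the index is normalized to be $1$ on the adjoint module (Theorem \ref{thm:index}). In \S 7 we treat \emph{all} generic vectors of a multiplicity free module. If the highest weights are far apart, we find every orbit which is not semi-characteristic. If two of them differ by a dominant weight, such orbits always exist (Theorem \ref{thm:mf}).

We do not classify all orbits in all modules. Remarks \ref{rem:nonstable} and \ref{rem:hyper} say which modules the two classifications leave out.

\section{Elementary remarks}

The group $G$ is algebraic \cite[Lemma 2.1]{Sch}. Throughout, $U$ is its unipotent radical and $L$ is a Levi factor of $G^0$ containing $H$. A property holds \emph{in general position} if it holds on a nonempty Zariski open set. The module $V$ is \emph{stable} if the orbits in general position are closed. We write $R$ for the $H$-equivariant projection of an $H$-module onto its fixed vectors. Standard facts from invariant theory may be found in \cite{PV}.

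Let $V=\bigoplus_\lambda m_\lambda V_\lambda$ be the isotypic decomposition and set $d_\lambda=\dim V_\lambda$. Let $v_{\lambda,1},\dots,v_{\lambda,m_\lambda}\in V_\lambda$ be the components of $v$ and let $E_\lambda$ be their span. Then $v$ is generic if and only if $\dim E_\lambda=m_\lambda$ for all $\lambda$ \cite[Proposition 2.7]{Sch}. Except in \S 3 we assume that $m_\lambda\leq d_\lambda$ and that $v\neq0$ is generic. Put
$$y=(E_\lambda)_\lambda\in Y:=\prod_\lambda\Gr(m_\lambda,V_\lambda).$$
The group $Z:=\GL(V)^H=\prod\GL_{m_\lambda}$ acts simply transitively on the generic vectors with a given $y$.

\begin{lemma}\label{lem:cent}
The centralizer $G\cap Z$ of $H$ in $G$ is isomorphic to $H_y/H_v$.
\end{lemma}

\begin{proof}
An element $z\in Z$ lies in $G$ if and only if $zv\in Hv$. For $h\in H_y$ there is a unique $z_h\in Z$ with $z_hhv=v$. Then $h\mapsto z_h$ is a homomorphism with kernel $H_v$ and image $G\cap Z$.
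\end{proof}

\begin{definition}
Let $H$ be semisimple and set
$$\hat v=\bigotimes_\lambda\,(v_{\lambda,1}\wedge\dots\wedge v_{\lambda,m_\lambda})^{\otimes d_\lambda}\in\bigotimes_\lambda(\wedge^{m_\lambda}V_\lambda)^{\otimes d_\lambda}.$$
We say that $v$, or $y$, is \emph{polystable} if $H\hat v$ is closed.
\end{definition}

The map $y\mapsto[\hat v]$ is the anticanonical embedding of $Y$. The exponents are such that $\widehat{zv}=\det_V(z)\,\hat v$ for $z\in Z$.

\begin{lemma}\label{lem:dim}
The dimension of $Uv$ is at most the number $N$ of positive roots of $H$.
\end{lemma}

\begin{proof}
Since $H$ normalizes $U$ and $Uv\subset Hv$, the stabilizer $Q\subset H$ of $Uv$ is transitive on $Uv$. As $Uv$ is an affine space, the inclusion $Q_v\to Q$ is a homotopy equivalence. Thus $Q_v$ contains a maximal compact subgroup of $Q$, hence a Levi factor. So the unipotent radical of $Q$ is transitive on $Uv$, and it has dimension at most $N$.
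\end{proof}

\section{Trivial factors and averaging}

\begin{theorem}\label{thm:avg}
Let $\Gamma$ be a linear algebraic group containing $H$. Let $W$ be a finite-dimensional $\Gamma$-module and let $w\in W$ satisfy $\Gamma w=Hw$. Then $\Gamma$ fixes $R(w)$.
\end{theorem}

\begin{proof}
Write $\Gamma=\Gamma_0\ltimes\Gamma_u$ where $\Gamma_0\supset H$ is reductive and $\Gamma_u$ is unipotent with Lie algebra $\lie n$. We may assume that $Hw$ spans $W$. An $H$-invariant linear form on $W$ is constant on $\Gamma w$, so it is $\Gamma$-invariant. By reductivity $W^H=W^{\Gamma_0}$. Thus $\Gamma_0$ fixes $z:=R(w)$, and we must show that $r:=\dim\lie nz$ is zero.

Choose a $\Gamma_0$-equivariant linear map $p\colon W\to\lie n$ whose restriction to $\lie nz$ is a section of $\xi\mapsto\xi z$. For $a\in W$ let $\ell(a)$ be the trace of the endomorphism $\xi\mapsto p(\xi a)$ of $\lie n$. For $a=z$ this endomorphism is a projection of rank $r$. The linear form $\ell$ is $H$-invariant, so it takes the value $\ell(z)=r$ everywhere on $Hw=\Gamma w$.

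The tangent space of $\Omega=\Gamma/\Gamma_0$ at the base point is the $\Gamma_0$-module $\lie n$. Hence
$$\eta(g\Gamma_0)=g_*\,p(g\inv w)$$
is a well-defined vector field on $\Omega$. We compute its divergence in two ways. Identify $\Omega$ with $\Gamma_u$ and give it a bi-invariant algebraic volume form. Let $\xi_i$ be a basis of $\lie n$, viewed as left invariant vector fields, and write $p=\sum p_i\xi_i$. Then $\eta(u)=\sum p_i(u\inv w)\xi_i(u)$. The $\xi_i$ have divergence zero, so
$$(\dv\eta)(u)=-\sum_ip_i(\xi_iu\inv w)=-\ell(u\inv w)=-r.$$

On the other hand, $\eta$ is invariant under $S=\Gamma_w$, and $S$ is transitive on $\Omega$ because $\Gamma=SH$. The invariant vector fields on $\Omega=S/(S\cap\Gamma_0)$ are those coming from the Lie algebra of
$$A=N_S(S\cap\Gamma_0)/(S\cap\Gamma_0),$$
a linear algebraic group which acts freely on $\Omega$. Now $\Omega$ is an affine space, so the fixed point set of any torus acting on it has Euler characteristic $1$. Therefore $A$ contains no nontrivial torus, and $A^0$ is unipotent. The units of $\O(\Omega)$ are constant, so $A^0$ multiplies the volume form by a character, which must be trivial. Hence $\dv\eta=0$ and $r=0$.
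\end{proof}

Part (2) below is the conjecture of \cite[\S 3]{Sch}.

\begin{corollary}\label{cor:affine}
Let $v\in V$ be arbitrary and let $\Gamma$ be the group of affine automorphisms of $V$ preserving $Hv$. For $f\in\O(V)$ put $\varepsilon(f)=R(f)(v)$.
\begin{enumerate}
\item The linear form $\varepsilon$ is $\Gamma$-invariant.
\item The point $R(v)$ is fixed by $\Gamma$. In particular, $\Gamma\subset\GL(V)$ if $V^H=0$.
\item An affine automorphism preserving $\varepsilon$ preserves the unique closed orbit $X_0$ in $\overline{Hv}$.
\end{enumerate}
\end{corollary}

\begin{proof}
The group $\Gamma$ is algebraic, being the stabilizer of the closed sets $\overline{Hv}$ and $\overline{Hv}\setminus Hv$. Let $W$ be dual to the space of polynomials of degree at most $k$ and let $w\in W$ be evaluation at $v$. Then $R(w)$ is the restriction of $\varepsilon$, so Theorem \ref{thm:avg} gives (1). If $\deg f\leq1$, then $\varepsilon(f)=f(R(v))$, and (2) follows. The set of $f$ with $\varepsilon(f\O(V))=0$ is a proper $H$-stable ideal containing the ideal of $X_0$. Its zero set is therefore $X_0$, which gives (3).
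\end{proof}

By (2), passing from $v\in V$, where $V^H=0$, to $(v,1)\in V\oplus\C$ does not change $G$. So nothing is lost by assuming, as we do from now on, that $V^H=0$.

\section{Polystable vectors}

We use Luna's criterion \cite[3.1 Corollaire 1]{Luna}: if a reductive group $\Gamma$ acts on an affine variety and $x$ is fixed by a reductive subgroup $H$, then $\Gamma x$ is closed if and only if $N_\Gamma(H)x$ is closed. One may replace the normalizer by the centralizer, since the product of the latter with $H$ has finite index in the former. We also use Matsushima's theorem that closed orbits of reductive groups on affine varieties have reductive isotropy groups.

\begin{theorem}\label{thm:red}
Let $H$ be semisimple and let $v$ be polystable. Then $G$ is reductive.
\end{theorem}

\begin{proof}
Let $Z_1=Z\cap\SL(V)$. The inverse image of $H\hat v$ under the morphism $w\mapsto\hat w$ is $HZ_1v$, so this set is closed in $V$. All the $H$-orbits in it have the same dimension. Hence $Hv$ is closed.

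For $D\geq1$ consider the $Z$-equivariant map
$$\mu\colon V\to\bigoplus_{k=1}^DS^k(V),\qquad\mu(w)=(R(w),R(w^2),\dots,R(w^D)).$$
Its coordinates span the homogeneous invariants of degrees $1,\dots,D$. For large $D$ it therefore induces a closed embedding of $\quot VH$, and it maps closed $H$-stable sets to closed sets. Thus $Z_1\mu(v)=\mu(HZ_1v)$ is closed. The point $\mu(v)$ is fixed by $H$, and $Z_1$ is the centralizer of $H$ in $\SL(V)$. By the theorems of Luna and Matsushima, $\SL(V)_{\mu(v)}$ is reductive.

The tensor $R(v^k)$ is the restriction of $\varepsilon$ to the forms of degree $k$. The groups $\SL(V)_{\mu(v)}$ decrease with $D$, so for large $D$ they equal the stabilizer of $\varepsilon$ in $\SL(V)$. Since $Hv$ is closed, this stabilizer is $G\cap\SL(V)$, by parts (1) and (3) of Corollary \ref{cor:affine}. Finally $U$ is a normal subgroup of $G\cap\SL(V)$, so it is trivial.
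\end{proof}

\section{Vectors in general position}

The next result is an analogue of Schofield's theorem \cite{Scho} that a general representation of a quiver whose endomorphisms are scalars is stable for the canonical weight.

\begin{theorem}\label{thm:gp}
Let $H$ be semisimple. If $H_y$ is reductive for $y\in Y$ in general position, then $y$ in general position is polystable.
\end{theorem}

We need some notation. If $A$ is a finite-dimensional space with a finite decreasing filtration $(A_{\geq j})_{j\in\mathbb Z}$, let $\wt A=\sum_jj\dim(A_{\geq j}/A_{\geq j+1})$. Subspaces and quotients get the induced filtrations, and then $\wt A=\wt A'+\wt(A/A')$. If $\phi\colon A\to B$ is bijective and $\phi(A_{\geq j})\subset B_{\geq j}$ for all $j$, then $\wt A\leq\wt B$, with equality only if all these inclusions are equalities. A $\C^*$-module is filtered by the sums of the weight spaces of weight at least $j$. For a subspace $A$ of such a module, with basis $a_1,\dots,a_k$, the number $\wt A$ is the order at $t=0$ of $t\cdot(a_1\wedge\dots\wedge a_k)$.

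\begin{proof}[Proof of Theorem \ref{thm:gp}]
For a one-parameter subgroup $\rho\colon\C^*\to H$ and a component $C$ of $Y^\rho$, the set $Y_C$ of $y$ with $\lim_{t\to0}\rho(t)y\in C$ is smooth and locally closed \cite{BB}. Up to conjugacy there are countably many pairs $(\rho,C)$. So we can choose $v$ such that $y$ is a regular value of all the maps $H\times Y_C\to Y$, that is,
\begin{equation}\label{eq:trans}
\lieh y+T_yY_C=T_yY\quad\text{whenever }y\in Y_C.
\end{equation}
We can also arrange that $H_y$ is reductive and that $H\hat v$ has maximal dimension among the orbits in the affine cone over $Y$. The union of the closed orbits of maximal dimension is open in this cone, so it suffices to show that $H\hat v$ is closed. By the Hilbert--Mumford criterion \cite[Theorem 4.2]{Bir} we must show that if $\lim_{t\to0}\rho(t)\hat v$ exists, then it lies in $H\hat v$.

Fix such a $\rho$ and use it to filter all $H$-modules. The existence of the limit says that $c:=\sum d_\lambda\wt E_\lambda\geq0$. Let $y_0=(E^0_\lambda)$ be the limit of $\rho(t)y$. Choose $\rho$-stable complements $F_\lambda$ to the $E^0_\lambda$. Then
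$$T=\bigoplus_\lambda\Hom(E^0_\lambda,F_\lambda)$$
is an open subset of $Y$ with origin $y_0$ on which $\rho$ acts linearly. Since $\wt V_\lambda=0$ and $\wt E^0_\lambda=\wt E_\lambda$, we get $\wt T=-c$. The points of $Y$ with limit $y_0$ form the subspace $T_{\geq1}$, and $T_{\geq0}$ is open in the set $Y_C$ containing $y$.

Identify all the tangent spaces of $T$ with $T$. For $x\in\lieh$ let $\xi_x\colon T\to T$ be the corresponding vector field. Define $\phi\colon\lieh\to T$ by $\phi(x)=\xi_x(y)$ and let $I$ be its image. We have three inequalities.
\begin{enumerate}
\item $\wt(T/I)\geq0$. Indeed, $I+T_{\geq0}=T$ by \eqref{eq:trans}. Equality holds only if $T_{\geq1}\subset I$.
\item $\wt I\geq\wt(\lieh/\lieh_y)$. Indeed, if $x$ has weight $j$, then $\rho(t)\xi_x(y)=t^j\xi_x(\rho(t)y)$, so that $\phi(x)\in T_{\geq j}$. Equality holds only if $\phi(\lieh_{\geq1})=I\cap T_{\geq1}$.
\item $\wt(\lieh/\lieh_y)=-\wt\lieh_y\geq0$. Indeed, the Killing form of $\lieh$ is nondegenerate on $\lieh_y$ because $H_y$ is reductive. So the induced invariant quadratic form does not vanish on the exterior product of a basis of $\lieh_y$, and $\rho(t)$ cannot send this product to zero.
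\end{enumerate}
Hence $0\geq-c=\wt I+\wt(T/I)\geq0$. It follows that $c=0$, that equality holds throughout, and that $\phi(\lieh_{\geq1})=T_{\geq1}$.

The unipotent group of all $u\in H$ with $\rho(t)u\rho(t)\inv\to e$ has Lie algebra $\lieh_{\geq1}$ and preserves $T_{\geq1}$. We have just seen that its orbit through $y$ is open in $T_{\geq1}$. Orbits of unipotent groups on affine varieties are closed, so $y_0=uy$ for some such $u$. The vector $u\hat v$ lies over $y_0$, so it has weight $c=0$ for $\rho$. Therefore $\lim\rho(t)\hat v=\lim\rho(t)u\hat v=u\hat v$.
\end{proof}

\begin{corollary}\label{cor:gp}
Let $H$ be semisimple and let $V$ be stable. For $v$ in general position the following are equivalent.
\begin{enumerate}
\item $G$ is reductive.
\item $H_y/H_v$ is reductive.
\item $v$ is polystable.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem \ref{thm:red} shows that (3) implies (1). The centralizer of $H$ in a reductive group is reductive, so (1) implies (2) by Lemma \ref{lem:cent}. As $V$ is stable, $H_v$ is reductive, and (2) says that $H_y$ is reductive. The set of $y$ for which $H_y$ is reductive and of minimal dimension is open \cite{Mar}. If it is empty, then (2) fails in general position. If not, then (3) holds in general position by Theorem \ref{thm:gp}.
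\end{proof}

\section{The case $H$ is simple}

In this section $H$ is simple and simply connected. We name groups by their type. We write $\phi_i$ for the fundamental representations in Bourbaki's numbering, $\phi_1^2$ for the Cartan square of $\phi_1$ and $\theta_k$ for the trivial module of dimension $k$. As in \cite{Sch}, the Levi factor $L$ is studied by means of the following results of Onishchik \cite{On1,On2}; see also \cite[\S 4]{Sch}.

\begin{theorem}\label{thm:oni}
Let $F$ be connected semisimple and suppose that $F=F_1F_2$ for algebraic subgroups $F_1$, $F_2$.
\begin{enumerate}
\item The equality persists if each $F_i$ is replaced by any conjugate of a maximal connected semisimple subgroup of $F_i$.
\item Let $F$ be simple and let the $F_i$ be proper, connected and semisimple. Then $F_i$ has exactly one simple factor $K_i$ of rank at least two, and $F=K_1K_2$. Up to order and automorphisms, $(F,K_1,K_2)$ is in Table \ref{tab:oni}. Every row of the table is a factorization.
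\end{enumerate}
\end{theorem}

\begin{table}[ht]
\caption{Factorizations ($n\geq2$, $m\geq4$)}\label{tab:oni}
\begin{tabular}{|c|c|c|c|c|c|}\hline
$F$&$K_1$&$\phi_1(F)|K_1$&$K_2$&$\phi_1(F)|K_2$&$(K_1\cap K_2)^0$\\ \hline
$\AA_{2n-1}$&$\CC_n$&$\phi_1$&$\AA_{2n-2}$&$\phi_1+\theta_1$&$\CC_{n-1}$\\ \hline
$\DD_m$&$\BB_{m-1}$&$\phi_1+\theta_1$&$\AA_{m-1}$&$\phi_1+\phi_{m-1}$&$\AA_{m-2}$\\ \hline
$\DD_{2n}$&$\BB_{2n-1}$&$\phi_1+\theta_1$&$\CC_n$&$2\phi_1$&$\CC_{n-1}$\\ \hline
$\DD_4$&$\BB_3$&$\phi_1+\theta_1$&$\BB_3$&$\phi_3$&$\GG_2$\\ \hline
$\DD_8$&$\BB_7$&$\phi_1+\theta_1$&$\BB_4$&$\phi_4$&$\BB_3$\\ \hline
$\BB_3$&$\GG_2$&$\phi_1$&$\BB_2$&$\phi_1+\theta_2$&$\AA_1$\\ \hline
$\BB_3$&$\GG_2$&$\phi_1$&$\DD_3$&$\phi_1+\theta_1$&$\AA_2$\\ \hline
\end{tabular}
\end{table}

The next lemma is the part of \cite[Theorem 5.12]{Sch} that we need. We include a proof.

\begin{lemma}\label{lem:levi}
Suppose that $H$ is not normal in $L$. Then one of the following holds.
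\begin{enumerate}
\item[(I)] There are a simple group $L'$ with $H\subsetneq L'\subset L$ and a subgroup $K\subset L'_v$ such that $L'=HK$ is a factorization in Table \ref{tab:oni}.
\item[(II)] There is a homomorphism from $L'=H\times H$ to $L$, nontrivial on both factors, which is the given one on the diagonal. The vector $v$ is fixed by $K_1\times K_2$, where $H=K_1K_2$ is a factorization in Table \ref{tab:oni}.
\end{enumerate}
In particular, $H_v$ contains a simple subgroup $J$, namely $(H\cap K)^0$ or $(K_1\cap K_2)^0$.
\end{lemma}

\begin{proof}
Let $\lie l_1,\dots,\lie l_s$ be the simple ideals of $\lie l$ to which $\lieh$ projects nontrivially. If $s=1$, let $L'$ correspond to $\lie l_1$. Then $L'=HL'_v$ with both factors proper, and Theorem \ref{thm:oni} gives (I).

If $s>1$, the projections of $\lieh$ to $\lie l_1$ and to $\lie l_2+\dots+\lie l_s$ give the homomorphism in (II). By Theorem \ref{thm:oni}, a maximal connected semisimple subgroup $K$ of $L'_v$ is transitive on $(H\times H)/H\simeq H$. Hence $H=F_1F_2$, where the $F_i$ are the projections of $K$. Suppose that $F_1=H$. Then $K$ contains the first factor of $L'$, or it is the graph of an automorphism $\sigma$. In the first case that factor fixes $L'v$ pointwise, so it acts trivially on $V$. In the second case transitivity gives $\lieh^\sigma=0$, which is impossible \cite{Jac}. Thus $F_1$, and likewise $F_2$, is proper. Let $K_i\subset F_i$ be as in Theorem \ref{thm:oni}(2). If $K\not\supset K_1\times K_2$, then one simple factor of $K$ maps onto both $K_1$ and $K_2$. The table then forces $H=\DD_4$ and $K=\BB_3$, and $K$ is too small to be transitive on $H$.
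\end{proof}

\begin{theorem}\label{thm:stable}
Let $v$ be polystable and suppose that neither {\rm(I)} nor {\rm(II)} holds. Then $G^0=H\cdot(G\cap Z)^0$, where $G\cap Z\simeq H_y/H_v$. In particular, every polystable $v$ with $H_y$ finite is characteristic.
\end{theorem}

\begin{proof}
We have $G^0=L$ by Theorem \ref{thm:red}, and $H$ is normal in $L$ by Lemma \ref{lem:levi}. Now apply Lemma \ref{lem:cent}. If $H_y$ is finite, so is $H_v$, which excludes (I) and (II).
\end{proof}

The \emph{index} of an $H$-module $W$ is defined by $\tr_W(x^2)=\ind W\cdot\tr((\ad x)^2)$, $x\in\lieh$. The trace estimate in the next proof is that of Andreev, Vinberg and Elashvili \cite{AVE}.

\begin{theorem}\label{thm:index}
If $\sum_\lambda\min(m_\lambda,d_\lambda-m_\lambda)\ind V_\lambda>1$, then $v$ in general position is characteristic.
\end{theorem}

\begin{proof}
By Theorems \ref{thm:gp} and \ref{thm:stable} it is enough to find one $y$ with $H_y$ finite. Replacing $\Gr(m_\lambda,V_\lambda)$ by $\Gr(d_\lambda-m_\lambda,V_\lambda^*)$ where necessary, we can write $Y=\prod_i\Gr(n_i,W_i)$ with $2n_i\leq\dim W_i$ and $\sum n_i\ind W_i>1$. Let $F=H\times\prod\GL_{n_i}$ act on $W=\bigoplus W_i\otimes\C^{n_i}$. If all the components of $w\in W$ have full rank, then $F_w$ projects isomorphically onto the corresponding $H_y$.

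Suppose that these groups are all infinite. Then each such $w$ is annihilated by a nonzero $x\in\lie f$ which is nilpotent or is the derivative of a homomorphism $\C^*\to F$. These $x$ lie in countably many conjugacy classes, so $F\cdot W^x$ is dense for one of them. Hence $W=\lie fw+W^x$ for some $w\in W^x$ with components of full rank. Thus $W/W^x$ is a quotient of $\lie f/\lie f^x$ as a $\C[x]$-module.

If $x$ is semisimple, put $s=x$. If $x$ is nilpotent, let $s$ be the semisimple element of an $\lie{sl}_2$-triple containing $x$; then $\tr s^2=2\sum_{k\geq1}k\rank x^k$ in every representation. In both cases $s$ has integer eigenvalues and
$$\tr_W(s^2)\leq\tr_{\lie f}((\ad s)^2).$$
Let $s_0\in\lieh$ and $s_i\in\lie{gl}_{n_i}$ be the components of $s$. Since $\lie f_w$ embeds in $\lieh$, we have $s_0\neq0$, so $\kappa:=\tr_\lieh((\ad s_0)^2)>0$. The inequality gives
$$\kappa\sum n_i\ind W_i+\sum\dim W_i\,\tr s_i^2\leq\kappa+\sum2n_i\tr s_i^2,$$
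a contradiction.
\end{proof}

We now drop the assumption on the index. In Table \ref{tab:exc} the modules are given up to automorphisms of $H$. Those which are irreducible or orthogonal also occur in Solomon's lists of pairs of groups with the same invariants \cite{Sol1,Sol2}.

\begin{table}[ht]
\caption{Exceptional modules ($n\geq2$)}\label{tab:exc}
\begin{tabular}{|r|c|c|c|c|}\hline
&$H$&$V$&$L'$&$K\subset L'_v$\\ \hline
1&$\AA_n$&$\phi_1+\phi_n$&$\DD_{n+1}$&$\BB_n$\\ \hline
2&$\AA_{2n}$&$\phi_1+\phi_2$&$\AA_{2n+1}$&$\CC_{n+1}$\\ \hline
3&$\CC_n$&$\phi_1$, $2\phi_1$&$\AA_{2n-1}$&$\AA_{2n-2}$\\ \hline
4&$\GG_2$&$\phi_1$, $2\phi_1$&$\BB_3$&$\BB_2$\\ \hline
5&$\BB_3$&$\phi_3$, $2\phi_3$, $3\phi_3$&$\DD_4$&$\CC_2$\\ \hline
6&$\BB_4$&$\phi_4$&$\DD_8$&$\BB_7$\\ \hline
7&$\BB_5$&$\phi_5$&$\DD_6$&$\AA_5$\\ \hline
8&$\AA_{2n-1}$&$\phi_2+V''$, $0\neq V''\subset\phi_1+\phi_{2n-1}$&$H\times H$&$\CC_n\times\AA_{2n-2}$\\ \hline
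9&$\BB_3$&$\phi_3+k\phi_1$, $k=1,2$&$H\times H$&$\GG_2\times\BB_2$\\ \hline
10&$\DD_4$&$\phi_1+k\phi_3$, $k=1,2,3$&$H\times H$&$\BB_3\times\CC_2$\\ \hline
11&$\DD_6$&$\phi_1+\phi_5$&$H\times H$&$\BB_5\times\AA_5$\\ \hline
\end{tabular}
\end{table}

\begin{proposition}\label{prop:table}
Let $v$ be in general position. Then $H$ is normal in $L$ if and only if $V$ is not in Table \ref{tab:exc}.
\end{proposition}

\begin{proof}
Each module in the table extends to the indicated group $L'$. It becomes the vector representation in rows 1 and 6, the exterior square in row 2, $\phi_1$ or $\phi_1+\phi_1^*$ in row 3, $k\phi_1$ in row 4, and a multiple of a half-spin module in rows 5 and 7. In rows 8--11 one factor acts on the first summand and the other on the rest. A vector in general position is fixed by a conjugate of the indicated $K$. This is linear algebra, together with triality for $\DD_4$ and \cite{Igu} for the half-spin modules of $\DD_6$. By Theorem \ref{thm:oni} we get $L'v=Hv$, so $H$ is not normal in $G^0/U\simeq L$.

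For the converse, recall that $H$ has finitely many conjugacy classes of simple subgroups. So we may assume the following: if $V'$ is a sum of isotypic components of $V$ and a simple group $J\subset H$ fixes the projection of $v$ to $V'$, then $H\cdot(V')^J$ is dense in $V'$. In that case $V'=\lieh w+(V')^J$ for some $w\in(V')^J$, so that
\begin{equation}\label{eq:sub}
V'/(V')^J\text{ is isomorphic to a $J$-submodule of }\lieh/\lie j.
\end{equation}
Suppose that $H$ is not normal in $L$. Apply \eqref{eq:sub} to $V$ and the group $J$ of Lemma \ref{lem:levi}. Taking the trace of the square of a coroot of $J$, we get $\ind V<1$. By \cite{AVE}, the nontrivial irreducible modules of index less than $1$ for the classical groups and $\GG_2$ are, up to automorphisms, among the following:
\begin{gather*}
\AA_n\colon\ \phi_1,\ \phi_2,\ \phi_1^2,\ \phi_3\ (5\leq n\leq7);\qquad\CC_n\colon\ \phi_1,\ \phi_2,\ \phi_3\ (n=3);\\
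\BB_n\colon\ \phi_1,\ \phi_n\ (n\leq6);\qquad\DD_n\colon\ \phi_1,\ \phi_n\ (n\leq7);\qquad\GG_2\colon\ \phi_1.
\end{gather*}
Below, $\equiv$ means isomorphism up to trivial summands.

\smallskip
\noindent Case (I). Since $\lieh\subset\lie l'$, the index of $V$ as an $L'$-module is also less than $1$. As $v$ is generic and $K$-fixed, each irreducible $L'$-module $W$ occurs in $V$ at most $\dim W^K$ times. We go through Table \ref{tab:oni}.

(a) $L'=\AA_{2n-1}$ and $H=\CC_n$. Then $W$ is $\phi_1$, $\phi_1^2$ or a dual of these, and $\dim W^K=1$. The module $\phi_1^2$ restricts to $\lieh$, which has index $1$. We get row 3.

(b) $L'=\AA_{2n-1}$ and $H=\AA_{2n-2}$. Then $W$ is $\phi_2$ or its dual. For $J=\CC_{n-1}$ we have $W\equiv\wedge^2\C^{2n-2}+2\C^{2n-2}\equiv\lieh/\lie j$. By \eqref{eq:sub}, $V=W$. We get row 2, or row 1 if $n=2$.

(c) $L'=\BB_3$. If $H=\GG_2$, then $W=\phi_1$ and $\dim W^K\leq2$, giving row 4. If $K=\GG_2$, then $V=\phi_3$, giving row 3 for $H=\BB_2=\CC_2$ and row 1 for $H=\DD_3=\AA_3$.

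(d) $L'=\DD_m$ and $K=\BB_{m-1}$, embedded in the standard way. Then $V=\phi_1$, and we are in row 1, 3, 5 or 6.

(e) $L'=\DD_m$ and $H=\BB_{m-1}$, embedded in the standard way. Since $V^H=0$, each $W$ is a half-spin module. Thus $m\leq7$ and $V|H=k\phi_{m-1}$. If $m=4$, then $K\supset\CC_2$, whose fixed spaces in the two half-spin modules have dimensions $3$ and $0$. So $k\leq3$, giving row 5. If $m=5$ or $7$, then $J=\SL(E)$ with $\dim E=m-1$, the spin module is the exterior algebra of $E$, and
$$\lieh/\lie j\equiv E+E^*+\wedge^2E+\wedge^2E^*.$$
By \eqref{eq:sub}, $m=5$ and $k=1$, giving row 6. If $m=6$, we may shrink $K$ to $\CC_3$, so that $J=\CC_2$. Then $\phi_5|J\equiv4\phi_1+2\phi_2$ and $\lieh/\lie j\equiv6\phi_1+3\phi_2$. So $k=1$, giving row 7.

\smallskip
\noindent Case (II). Let $W_1\otimes W_2$ be an irreducible $L'$-summand of $V$, so that $W_i^{K_i}\neq0$. Suppose that both $W_i$ are nontrivial. Their Cartan product is in the list above, so $H=\AA_{2n-1}$ and $W_1=W_2$ is $\phi_1$ or its dual. This is impossible, because one of the $K_i$ is $\CC_n$. Hence $V=V_1\oplus V_2$ where only the $i$th factor of $L'$ acts on $V_i\neq0$.

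No irreducible $H$-module occurs in both $V_i$. Otherwise it would have a nonconstant matrix coefficient invariant under $K_1$ on the left and $K_2$ on the right, whereas $H=K_1K_2$. So \eqref{eq:sub} applies to $(V_i,K_i)$. Again each $W$ occurs in $V_i$ at most $\dim W^{K_i}$ times. Order the $K_i$ as in Table \ref{tab:oni}.

If $H=\AA_{2n-1}$, then $\lieh/\lie k_1=\phi_2(\CC_n)$ and $\lieh/\lie k_2\equiv\C^{2n-1}+(\C^{2n-1})^*$. So $V_1$ is $\phi_2$ or its dual and $V_2\subset\phi_1+\phi_{2n-1}$, giving row 8. If $H=\BB_3$, the computation in (c) gives row 9. If $H=\DD_m$, then $V_1=\phi_1$, and $V_2$ is a sum of half-spin modules with $m\leq7$. For $m=4$ we get row 10, as in (e). For $m=5$ or $7$ we have $K_2=\SL_m$. A half-spin module then contains $\C^m$ or its dual, while $\lieh/\lie k_2\equiv\wedge^2\C^m+(\wedge^2\C^m)^*$ does not. For $m=6$ we may take $K_2=\CC_3$. Only one half-spin module has $K_2$-fixed vectors. It restricts to $2\phi_2+\theta_4$, while $\lieh/\lie k_2\equiv3\phi_2$. So it occurs once, giving row 11.
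\end{proof}

\begin{theorem}\label{thm:main}
Let $H$ be simple, let $V$ be stable with $V^H=0$ and let $v$ be in general position.
\begin{enumerate}
\item The vector $v$ is semi-characteristic if and only if $V$ is not in Table \ref{tab:exc} and $(H_y/H_v)^0$ is a torus.
\item It is characteristic if and only if $V$ is not in Table \ref{tab:exc} and $H_y/H_v$ is finite.
\item If $V$ is not in Table \ref{tab:exc} and $H_y/H_v$ is reductive, then $G^0$ is an almost direct product of $H$ and $(H_y/H_v)^0$.
\end{enumerate}
\end{theorem}

\begin{proof}
In (3), $G$ is reductive by Corollary \ref{cor:gp}, and $H$ is normal in $G^0$ by Proposition \ref{prop:table}. So (3) follows from Lemma \ref{lem:cent}. This gives the sufficiency of the conditions in (1) and (2). They are necessary by Lemma \ref{lem:cent} and Proposition \ref{prop:table}.
\end{proof}

\begin{example}
One cannot omit reductivity in (3). Let $H=\SL_3$ and $V=3\C^3+(\C^3)^*$, so that $H_y$ is parabolic. Up to $Z$, the orbit $Hv$ consists of the $(v_1,v_2,v_3,f)$ with $\det(v_1,v_2,v_3)=1$ and $f=\det(\,\cdot\,,v_2,v_3)$. It is preserved if we add to $v_1$ the contraction of $f$ with a fixed element of $\wedge^2\C^3$. These maps mix the isotypic components, so $H$ is not normal in $G^0$.
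\end{example}

\begin{remark}\label{rem:nonstable}
A module of index greater than $1$ has finite isotropy groups in general position and is stable \cite{AVE}, \cite[\S 7]{PV}. So, for each $H$, Theorem \ref{thm:main} omits only finitely many modules. Proposition \ref{prop:table} applies to these too, but we have not determined $U$ for them.
\end{remark}

\section{The case $V$ is multiplicity free}

Now $v$ is any generic vector of a multiplicity free module $V$. We label the summands by their highest weights with respect to a Borel subgroup $B$. Recall that $N$ is the number of positive roots.

\begin{definition}
Two weights $\lambda$ and $\nu$ are \emph{far apart} if there are positive roots $\alpha$ and $\beta$ with $\langle\lambda-\nu,\alpha^\vee\rangle\geq N$ and $\langle\nu-\lambda,\beta^\vee\rangle\geq N$.
\end{definition}

\begin{proposition}\label{prop:far}
Let $H$ be semisimple. If the highest weights of $V$ are pairwise far apart, then $G$ is reductive.
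\end{proposition}

\begin{proof}
Suppose that $\lieu\neq0$. Choose a summand $V_\lambda$ of $\lieu V$ and let $\pi\colon V\to V_\lambda$ be the projection. We have a nonzero $H$-equivariant map
$$\psi\colon V\to\Hom(\lieu,V_\lambda),\qquad\psi(w)(\xi)=\pi(\xi w).$$
Let $j$ be maximal with $V_\lambda\subset\lieu^jV$. Since $V$ is multiplicity free, $\pi$ vanishes on $\lieu^{j+1}V$, and so $\psi(V_\lambda)=0$.

As $v$ is generic, $\psi(v)\neq0$, and $\psi(v)$ has rank at most $N$ by Lemma \ref{lem:dim}. Thus the elements of $\psi(V)$ of rank at most $N$ form a nonzero closed $H$-stable cone. By Borel's fixed point theorem it contains a $B$-eigenvector $\tau$. The weight $\nu$ of $\tau$ is a highest weight of $V$ different from $\lambda$.

The image of $\tau$ is $B$-stable, so it contains the highest weight vector of $V_\lambda$. Hence the transpose $\tau^*\colon V_\lambda^*\to\lieu^*$ sends the lowest weight vector to a nonzero vector $a$ of weight $\nu-\lambda$. Choose $\alpha>0$ with $\langle\nu-\lambda,\alpha^\vee\rangle\leq-N$ and let $e_\alpha$ be a root vector. By $\lie{sl}_2$-theory the vectors $a,e_\alpha a,\dots,e_\alpha^Na$ are linearly independent. They lie in the image of $\tau^*$, since this image is $B$-stable. That contradicts $\rank\tau\leq N$.
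\end{proof}

We use one consequence of the list in \cite[Theorem 4.11]{Sch}. For a given simple $H$ of rank at least two, the irreducible modules containing a nonzero vector which is not semi-characteristic all have highest weights which are multiples of one and the same fundamental weight. The construction in part (2) below extends \cite[Example 7.8]{Sch}, where $H=\SL_2$.

\begin{theorem}\label{thm:mf}
Let $H$ be simple and let $V$ be reducible and multiplicity free, with $V^H=0$.
\begin{enumerate}
\item Suppose that the highest weights of $V$ are pairwise far apart. Then a generic $v$ fails to be semi-characteristic if and only if $V=V'\oplus V''$ for nonzero submodules such that the components of $v$ satisfy $H=H_{v'}H_{v''}$. This can only happen for $H$ of type $\AA_{2n-1}$, $\DD_m$ or $\BB_3$.
\item Suppose that two distinct highest weights of $V$ differ by a dominant weight. Then some generic $v$ is not semi-characteristic.
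\end{enumerate}
\end{theorem}

\begin{proof}
(1) The equality $H=H_{v'}H_{v''}$ is equivalent to $Hv=Hv'\times Hv''$. If it holds, then $H\times H$ preserves $Hv$, and Theorem \ref{thm:oni} restricts the type of $H$ as stated.

Conversely, suppose that $v$ is not semi-characteristic. By Proposition \ref{prop:far} we have $G^0=L$. Since $Z$ is a torus, $H$ is not normal in $L$. Let $L'$ be as in Lemma \ref{lem:levi}. Note that $H$ has rank at least two, so $N\geq3$, and $N=6$ for $\GG_2$.

We claim that $|\langle\gamma,\alpha^\vee\rangle|<N$ for all weights $\gamma$ of the $H$-module $\lie l'$ and all roots $\alpha$ of $H$. This is clear in case (II). In case (I), $\lie l'\subset W\otimes W^*$ for any nontrivial $L'$-module $W$. If $H\neq\GG_2$, Table \ref{tab:oni} shows that $\phi_1(L')$ or a spin module of $L'$ restricts to a sum of trivial and minuscule $H$-modules. This gives the bound $2$. For $\GG_2$ the $7$-dimensional module gives the bound $4$. The claim follows.

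If a summand $V_\nu$ were not $L'$-stable, then another summand $V_\lambda$ would occur in $\lie l'\otimes V_\nu$. Then $\lambda-\nu$ would be a weight of $\lie l'$, contradicting the claim. So all the summands are $L'$-stable. In case (I), no component of $v$ is then semi-characteristic in its summand. By Schwarz's theorem the highest weights are multiples of one fundamental weight, so they are not far apart. Hence we are in case (II). A tensor product of two nontrivial $H$-modules is reducible, so only one factor of $H\times H$ acts on each summand. This gives $V=V'\oplus V''$ with $Hv=L'v=Hv'\times Hv''$.

(2) Let $\lambda$ and $\nu=\lambda+\delta$ be highest weights of $V$ with $\delta\neq0$ dominant. Write $x_\gamma$ for a highest weight vector of $V_\gamma$. Embed $V_\nu$ in $V_\delta\otimes V_\lambda$ by $x_\nu\mapsto x_\delta\otimes x_\lambda$. Contraction with the elements of $V_\delta^*$ gives an $H$-stable space $M$ of maps $V_\nu\to V_\lambda$, which we extend by zero on the other summands. Then $1+M$ is a unipotent group normalized by $H$. It is not contained in $H$, since it moves $V_\nu$.

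Choose a simple root $\alpha$ with $\langle\lambda,\alpha^\vee\rangle>0$. Let $v$ have component $e_{-\alpha}x_\lambda$ in $V_\lambda$ and component $x_\gamma$ in every other summand $V_\gamma$. Then $v$ is generic and
$$(1+M)v=v+\C x_\lambda=\exp(\C e_\alpha)v\subset Hv.$$
Hence $1+M\subset G^0$. If $v$ were semi-characteristic, all unipotent elements of $G^0$ would lie in $H$.
\end{proof}

\begin{remark}\label{rem:hyper}
If $|\langle\lambda-\nu,\alpha^\vee\rangle|\geq N$ for all simple roots $\alpha$ and all distinct highest weights $\lambda$, $\nu$ of $V$, then one of the two parts of Theorem \ref{thm:mf} applies. So, for a fixed number of summands, the tuples of highest weights not covered by the theorem lie on finitely many hyperplanes.
\end{remark}

\end{document}
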